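# Minimal Breaking Scale for $R$-Invariant Topological Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the inflaton vacuum expectation value $\eta$ can be if no domain wall of fixed profile is to exist, which is a standard criterion for topological inflation. Such a wall exists for *every* $Z_2$-symmetric single-barrier potential with $\eta\le\eta_*\simeq0.839$ in reduced Planck units, however flat its top. This bound is optimal: for each $\eta>\eta_*$ we construct an $R$-invariant supergravity model whose inflaton potential admits no such wall. An explicit model with $\eta=0.9$ gives a spectral index $n_s\simeq0.97$ and a reheating temperature of about $10^9$ GeV.

&nbsp;

In topological inflation [1,2] a domain wall holds the inflaton at the top of its potential, so that its initial value need not be tuned. Izawa, Kawasaki and Yanagida [3] realized this idea in supergravity with an $R$-invariant vacuum. The price is a large vacuum expectation value $\eta$ of the inflaton. In units with $M=2.4\times10^{18}$ GeV $=1$, they required $\eta>1.7$, the value found numerically for a quartic potential [4]. Later simulations with a higher-order Kähler term lowered this to $0.95$ [5], and a recent fit of the model to CMB data uses $\eta\simeq2.7$ [6]. The critical value thus depends on the shape of the potential, and one may ask how far it can be reduced.

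We adopt the criterion that no regular wall with a time-independent profile exists [2,7,8]. If such a stationary wall exists, topology alone cannot force the core to inflate. For the quartic potential the stationary wall disappears at $\eta=\sqrt3$ [7], in agreement with Ref. [4]. The usual existence condition $|V''|>4H^2$ at the top [9] and the non-existence result of Ref. [7] do not cover flat-topped barriers, as Ref. [8] notes for the latter. Such barriers have been studied in examples [10,11], including an exactly flat one on a fixed de Sitter background [10]. In this paper we find the optimal bound over all shapes, with full gravitational back-reaction, and approach it in $R$-invariant supergravity.

We keep the superpotential of Ref. [3],

$$W=v^2Z(1-g\phi^2),\qquad g>0,\tag{1}$$

and its $U(1)_R\times Z_2$ symmetry, under which $Z$ has $R$ charge two and $\phi$ is neutral and odd. For the Kähler potential we take

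$$K=-\tfrac12(\phi-\phi^*)^2+h|Z|^2-\tfrac{k_2}{4}h^2|Z|^4,\tag{2}$$

$$h=(1-x)^2+x\left[\delta^2+e^{-(1-x)^2/\delta^2}\right],\qquad x=g|\phi|^2,\tag{3}$$

with $k_2\gtrsim1$ and $0<\delta\le0.1$. The first term of $K$ is the shift-symmetric one of Ref. [12]. The idea of shaping the potential through the metric of $Z$ is taken from Ref. [5].

Writing $\phi=(\varphi+i\chi)/\sqrt2$ and $\eta=\sqrt{2/g}$, we have at $Z=0$

$$V=v^4e^{\chi^2}\,\frac{(1-x)^2+4\chi^2/\eta^2}{h}.\tag{4}$$

The vacua are $R$-invariant and have zero energy, with

$$\langle Z\rangle=\langle\chi\rangle=0,\qquad\langle\varphi\rangle=\pm\eta,\qquad m_\phi\simeq2\sqrt g\,v^2.\tag{5}$$

As in Ref. [5], $\eta$ refers to the canonical real field. The restriction to $Z=\chi=0$ is consistent by symmetry, and the transverse masses there are

$$m_Z^2=k_2V+\frac{V_\varphi^2}{2V},\qquad m_\chi^2=2V+\frac{2v^4}{\eta^2h}\left[2+2x-(1-x)^2\frac{h_x}{h}\right].\tag{6}$$

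For $x\le1$ we have $h\ge(1-x)^2$ and $h\ge2(1-x)\sqrt x\,e^{-(1-x)^2/2\delta^2}$, which give $(1-x)^2h_x/h\le1+\delta^2+2/e<2$. Both fields are therefore heavier than the Hubble parameter, and we set them to zero. The inflaton potential is

$$V(\varphi)=v^4\left[1+x\,\frac{\delta^2+e^{-(1-x)^2/\delta^2}}{(1-x)^2}\right]^{-1},\qquad x=\frac{\varphi^2}{\eta^2}.\tag{7}$$

To discuss the critical value we allow any *single-barrier* potential. By this we mean an even $C^2$ function $V\ge0$ with $V(\eta)=0$, and with $V>0$ and $\lambda\equiv-V_\varphi/V\ge0$ for $0\le\varphi<\eta$. A stationary wall has $\varphi=\varphi(\xi)$ and $ds^2=d\xi^2+a(\xi)^2ds_3^2$, where $ds_3^2$ is the unit three-dimensional de Sitter metric [7]. It obeys

$$\varphi''+3\frac{a'}a\varphi'=V_\varphi,\qquad a'^2=1+\frac{a^2}3\left(\frac{\varphi'^2}2-V\right),\qquad a''=-\frac a3(\varphi'^2+V).\tag{8}$$

The field changes sign across the wall, and regularity requires $\varphi'=0$ at the horizons $a=0$. These are also the equations of a Coleman–De Luccia instanton [13]. Let

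$$\eta_*=\max_{0<b<1}\sqrt{\frac32}\int_b^1\frac{dw}{\sqrt{b^{-1}-b^2-w^{-1}+w^2}}\simeq0.839.\tag{9}$$

Our results are the following.

**(I)** *Every single-barrier potential with $\eta\le\eta_*$ has a stationary wall.*

**(II)** *For every $\eta>\eta_*$ and sufficiently small $\delta$, the potential (7) has none. For $\eta=0.9$ one may take $\delta=0.009$.*

We begin by using $\varphi$ as the independent variable. In terms of the tunneling potential $U=V-\varphi'^2/2$ of Ref. [14], define

$$\tau=1/U,\qquad q=\sqrt{3(V\tau-1)},\qquad a'=-\cos\theta,\tag{10}$$

so that $a^2=3\tau\sin^2\theta$. For $\varphi'>0$, $U>0$ and $0<\theta\le\pi/2$, eqs. (8) become

$$\frac{d\tau}{d\varphi}=\sqrt2\,\tau q\cot\theta,\qquad\frac{d\theta}{d\varphi}=-\frac1F,\qquad F=\frac{\sqrt2\,q}{1+q^2}\le\frac1{\sqrt2}.\tag{11}$$

We call a solution a trajectory, and call it *central* if it starts at $\varphi=0$ with $\theta=\pi/2$ and some $q=q_0>0$. The overall scale of $V$ can be absorbed in $\tau$, so we set $V(0)=1$.

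Since $a''<0$, a trajectory ends at finite $\xi$, at some $\varphi=L\le\eta$. Since $U$ decreases, $\varphi'$ has a limit there. There are two possibilities.

If the limit is positive, then $L<\eta$, and $dU/d\ln a=3\varphi'^2$ shows that $a$ stays positive. Hence $U$ and $\theta$ tend to zero, and we say that the trajectory *overshoots*. Beyond this point $U$ is negative and decreasing, so $\varphi'$ cannot vanish at the horizon.

If the limit is zero, then $a^3\varphi'=-\int_\xi^{\rm end}a^3V_\varphi\,d\xi$. This forces $V_\varphi(L)<0$, and hence $L<\eta$, because otherwise $\varphi'\le{\rm const}\,(L-\varphi)$ and $L$ is not reached at finite $\xi$. The end is then a simple turning point if $a>0$, and a regular horizon if $a=0$.

Overshooting and turning are open conditions on $q_0$. For large $q_0$ the trajectory overshoots at small $L$, since $q^2\ge3[V(\eta/2)\tau(0)-1]$ makes $F$ uniformly small for $\varphi\le\eta/2$. A central trajectory ending at a regular horizon gives a wall by reflection. By the usual continuity argument [15], *if there is no wall, all central trajectories overshoot.*

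Next we isolate the effect of the slope $\lambda$. Put

$$w^3=\frac{q^2}{3+q^2},\qquad X^2=\frac1w-w^2,\qquad\beta=\frac X{\sin\theta},\tag{12}$$

so that $X^{-6}=q^2(3+q^2)^2/27$. Equations (11) give

$$d\ln\beta=\tfrac12(1+q^{-2})\,\lambda\,d\varphi=\frac{\lambda}{\sqrt2\,q}\,|d\theta|\ \ge0.\tag{13}$$

As a function of $X$, $F$ satisfies

$$\frac FX=\frac{\sqrt6\,w^2}{1+2w^3},\qquad F_X=\frac{3\sqrt6\,w^2(4w^3-1)}{(1+2w^3)^3},\qquad F\,dX=-\sqrt{\tfrac32}\,dw.\tag{14}$$

Thus $F/X$ decreases with $X$, and $F_X$ changes sign once, from positive to negative, at $q=1$. Also $dF_X/dw$ has the sign of $16w^3-1$, so $F$ is concave for $w\ge0.4$.

On a flat potential $\beta$ is constant, and the field distance still to be covered is

$$T(\theta,\beta)=\int_0^\theta F(\beta\sin\theta')\,d\theta'.\tag{15}$$

By eq. (14), $D(\beta)=T(\pi/2,\beta)$ is the expression maximized in eq. (9), where $\beta^2=b^{-1}-b^2$. With $w=b+(1-b)u^2$ it takes the nonsingular form

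$$D=\sqrt{6b(1-b)}\int_0^1\sqrt{\frac{w}{1+bw(w+b)}}\,du.\tag{16}$$

For $b\ge0.4$, $D$ is concave in $\beta$. For $b\le0.4$, Jensen's inequality applied to the integrand, which is concave in $w$, gives

$$D^2\le\frac{6b(1-b)}{3/(1+2b)+b(1+5b)/3}<(0.835)^2.$$

Simpson's rule gives $D=0.8188,\ 0.8350,\ 0.8387,\ 0.8305,\ 0.8107$ at $b=0.40,\ 0.45,\ 0.50,\ 0.55,\ 0.60$. The slope $dD/db$ is about $+0.03$ at $b=0.485$ and $-0.03$ at $b=0.497$. The maximum is therefore unique. Denoting its position by $\beta_*=X(q_*)$, we shall need only

$$\eta_*<0.84,\qquad0.62<q_*<0.65,\qquad D_\beta\ge0\ \ \text{for}\ \beta\le\beta_*.\tag{17}$$

Now $\beta T_\beta=\int_0^XF_X(y)\,y\,(\beta^2-y^2)^{-1/2}dy$. The integrand is that of $XD_\beta(X)$ multiplied by $[(X^2-y^2)/(\beta^2-y^2)]^{1/2}$. This factor does not increase with $y$, so it favors the positive part of $F_X$. Hence $T_\beta\ge0$ whenever $X\le\beta_*$, and eqs. (11) and (13) give

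$$d(\varphi+T)=T_\beta\,d\beta\ge0\qquad\text{while }q\ge q_*.\tag{18}$$

The central trajectory with $q_0=q_*$ starts with $\varphi+T=\eta_*$. If it kept $q\ge q_*$, we would have $\eta>L\ge\eta_*$ at once. The difficulty is that a drop in $V$ can make $q$ small. To control this we assume from now on that all central trajectories overshoot, and show first that many other trajectories must do so too.

Let $A$ be a central trajectory and let $0\le\varphi_0<L_A$. We claim that a trajectory $P$ overshoots if at $\varphi_0$

$$\tau_P>\tau_A,\qquad\tau_P\sin^2\theta_P\le\tau_A\sin^2\theta_A.\tag{19}$$

We also claim that *every* trajectory starting at $\varphi=0$ overshoots.

The argument is of the sliding type [16]. Extend each central $U(\varphi;q_0)$ by zero beyond its end. It is then continuous in $(\varphi,q_0)$ and tends uniformly to zero as $q_0\to\infty$. Two distinct trajectories cannot be tangent in the $(\varphi,U)$ plane where $U>0$, because $U$ and $dU/d\varphi$ fix $\theta$. Let $B$ be the central trajectory with the largest $q_0$ for which $\tau_B(\varphi_0)=\tau_P(\varphi_0)$.

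Suppose that $\theta_P<\theta_B$ at $\varphi_0$ and that $P$ does not overshoot, so that $U_P(L_P)=V(L_P)>0$. Every central trajectory with larger $q_0$ than $B$ has $U<U_P$ at both $\varphi_0$ and $L_P$. Those close to $B$ exceed $U_P$ somewhere in between, while those with large $q_0$ do not. One of them must then be tangent to $P$, which is impossible. Hence $P$ overshoots whenever $\theta_P\le\theta_B$. This settles the case $\varphi_0=0$. For eq. (19) it remains to show that $a_B\ge a_A$ at $\varphi_0$.

The same sliding from large $q_0$ down to $B$ shows that $\tau_B>\tau_A$ throughout $[0,\varphi_0]$. Consider

$$\Psi=\ln(\tau\sin^2\theta)+\tfrac12(\cos\theta-\ln\cos\theta),\qquad\frac{d\Psi}{d\varphi}=-\frac{\rho q+\kappa/q}{\sqrt2},$$

where $\rho=\frac12(\tan\theta-\sin\theta)$ and $\kappa=\partial\Psi/\partial\theta=2\cot\theta+\rho$. At fixed $\varphi$ and $\Psi$, the derivative of $d\Psi/d\varphi$ with respect to $\ln\tau$ is $(2\sqrt2\,\kappa q^3)^{-1}$ times

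$$3\kappa^2+(\tan^2\theta-2\rho^2-4)q^2+(\tan^2\theta-\rho^2)q^4\ \ge\ 12\cot^2\theta-4q^2+\tfrac34q^4\tan^2\theta>0.\tag{20}$$

So $\Psi_B-\Psi_A$ is increasing wherever it vanishes. It is positive near $\varphi=0$, where $\Psi+\frac12\ln\varphi$ tends to a constant plus $\ln(1+q_0^2/3)-\frac12\ln(q_0+q_0^{-1})$, an increasing function of $q_0$. Hence $\Psi_B>\Psi_A$ at $\varphi_0$. If $\theta_B<\theta_A$, this gives $a_B>a_A$. If $\theta_B\ge\theta_A$, the same follows from $\tau_B>\tau_A$. The claim is proved.

We now turn this information into bounds on $\eta$ by means of Liouville's theorem. The flow (11) preserves the measure $d\mu=\sin^3\theta\,d\theta\,d\tau$, as follows from $\partial(\tau q)/\partial\tau=\frac32(q+q^{-1})$. Take a set of overshooting states at $\varphi_0$ with $\tau<\tau_0$ and total measure $\mu$. From $(\varphi_0,\tau_0)$ draw the test curve

$$\frac{d\varphi}{d\tau}=\frac{\tan\vartheta}{\sqrt2\,\tau q},\qquad\tan\vartheta=\frac{C}{\sqrt{\tau-\tau_c}},\tag{21}$$

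with constants $C>0$ and $\tau_c\le\tau_0$. A trajectory crosses it toward larger $\tau$ only if $\theta\le\vartheta$. The total flux of such crossings is at most

$$\begin{aligned}J&=\int_{\tau_0}^\infty\! d\tau\int_0^\vartheta(\tan\vartheta\cot\theta-1)\sin^3\theta\,d\theta=\int_{\tau_0}^\infty\frac{(1-\cos\vartheta)^2}{3\cos\vartheta}\,d\tau\\&=\frac13\left(\sqrt{\tau_0-\tau_c+C^2}-\sqrt{\tau_0-\tau_c}\right)^2.\end{aligned}\tag{22}$$

If the curve ended on $q=0$ or extended to $\varphi=\eta$, all our trajectories would have to cross it on their way to $\tau=\infty$. Therefore, *if $J<\mu$, the curve reaches $\tau=\infty$ at some $\varphi<\eta$.* We use this twice, in each case letting $C$ increase to the value at which $J=\mu$.

First take all states at $\varphi_0=0$ with $1<\tau<3/2$, which have $\mu=1/3$. Choose $\tau_0=\tau_c=3/2$ and $C=1$. In terms of $U=1/\tau$ the curve is $d\varphi=|dU|/3\sqrt{(V-U)(2/3-U)}$. Since $V\le1$, it has $\varphi\ge\frac23\,{\rm arsinh}\sqrt{2-3U}$, and so $\eta>0.76$. At any $\varphi<0.76$ it still has $U\ge(2-S^2)/3$, where $S=\sinh(3\varphi/2)$. Bounding the potential by $V(\varphi)$ on the rest of the curve, we find

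$$\eta\ge\varphi+\frac23\ln\frac{\sqrt{3V(\varphi)}+\sqrt2}{\sqrt{3V(\varphi)-2+S^2}+S}.\tag{23}$$

The right side decreases with $V$. It exceeds $0.844$ at $(\varphi,V)=(0.55,0.64)$ and $0.842$ at $(0.6,0.56)$. Thus $\eta\le\eta_*$ requires

$$V(0.55)>0.64,\qquad V(0.6)>0.56.\tag{24}$$

Second, let a central trajectory have $q=1/3$ and $\theta\le0.6$ at $\varphi_0$. For this paragraph rescale $V(\varphi_0)$ to 1, so that $\tau_A=28/27$, and write $s=\sin\theta$. The states (19) with $\tau<\tau_0=6/5$ have

$$\mu\ge\int_{28/27}^{6/5}\left(\frac{\sigma^4}4+\frac{\sigma^6}{12}\right)d\tau\ge0.0352\,s^4(1+0.31s^2),\qquad\sigma^2=\frac{28s^2}{27\tau}.$$

With $\tau_c=0$, the condition $J=\mu$ gives $C^2=3\mu+2\sqrt{3\mu\tau_0}\ge0.7119\,s^2(1+0.29s^2)$. The curve is $d\varphi=C|dU|/\sqrt{6(V-U)}$, and hence

$$\eta-\varphi_0\ge\frac2{\sqrt6}\left(1-\frac1{\sqrt6}\right)C\ge0.4076\,s\sqrt{1+0.29s^2}>0.4\,\theta.\tag{25}$$

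The series $\theta^2/s^2=1+s^2/3+\cdots$ has positive coefficients, so the last inequality need only be checked at $\theta=0.6$, where it reads $0.2405>0.24$.

This bound extends to all $q\ge1/3$. For $q\ge1$, $F$ increases on $[0,X]$. Using $\sin\theta'/\sin\theta\ge\theta'/\theta$ in eq. (15), we get

$$\theta F\ \ge\ T\ \ge\ \theta\int_0^1F(Xu)\,du=\sqrt{\tfrac32}\,\frac{1-w}X\,\theta.$$

The last coefficient increases with $X$ and equals $0.4008$ at $q=1.1$. We may therefore define a continuous function $E$ by $E=0.4\theta$ for $q\le1.1$ and $E=\min(0.4\theta,T)$ for $q\ge1$.

The quantity $\varphi+E$ cannot decrease while $q\ge1/3$. Where $E=T$ this is eq. (18). Where $E=0.4\theta$ it follows from $F\ge0.4$, which holds directly for $1/3\le q\le1$ and by $F\ge T/\theta$ for $q\ge1$. Follow a central trajectory from $\theta=0.6$ until it either ends or reaches $q=1/3$, where eq. (25) applies. In both cases we obtain

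$$\eta>\varphi+E\qquad\text{at }\theta=0.6,\ \text{if }q\ge1/3\text{ there}.\tag{26}$$

We can now prove (I). Suppose that $\eta\le\eta_*$ and that there is no wall. The minimum of $q$ over $0.6\le\theta\le\pi/2$ is continuous in $q_0$. It is at most $q_*$ for $q_0=q_*$, and it is large for large $q_0$. Choose a central trajectory on which it equals $q_*$, attained at $(\varphi_2,\theta_2,\tau_2)$. Let $\varphi_3$ be the field value at $\theta=0.6$. After the minimum, eqs. (13) and (17) give

$$\frac{q^2(3+q^2)^2}{27}\le0.184\left(\frac{\sin\theta_2}{\sin\theta}\right)^6.\tag{27}$$

For $q\ge0.62$ we have $F>0.633,\ 0.606,\ 0.582$ when $q\le1/0.62,\ 1.765,\ 1.9$, respectively. There are two cases.

(a) Suppose that $q\le1/q_*$ everywhere before the minimum. There $F$ is at least its value $F_*$ at $q_*$, so $\varphi_2\ge F_*(\pi/2-\theta_2)$. The function $F_*(\pi/2-\theta)+T(\theta,\beta_*/\sin\theta)$ equals $\eta_*$ at $\theta=\pi/2$. It does not decrease as $\theta$ decreases, because $T_\beta\ge0$. Thus $\varphi+T\ge\eta_*$ at $\theta_2$, and by eq. (18) also at $\theta=0.6$.

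Moreover, after the minimum eq. (27) gives $q<1.6$ for $\theta\ge0.7$ and $q<1.9$ for $\theta\ge0.6$. Therefore

$$\varphi_3>0.633\,(\pi/2-0.7)+0.582\times0.1>0.6,$$

so that $\varphi+0.4\theta>0.84$ at $\theta=0.6$. Whichever value $E$ takes, eq. (26) yields $\eta>\eta_*$, a contradiction.

(b) Suppose that $q>1/q_*$ somewhere before the minimum. Since $\tau$ increases and $V\le1$, we have $\tau_2>1+1/(3q_*^2)$, and

$$V(\varphi_2)=\frac{1+q_*^2/3}{\tau_2}<\frac{q_*^2(3+q_*^2)}{1+3q_*^2}<0.64.$$

By eq. (24), $\varphi_2>0.55$, and hence $\theta_2<\pi/2-0.55\sqrt2<0.8$. Equation (27) then gives $q<1.1$ for $0.6\le\theta\le\theta_2$. So $E=0.24$ in eq. (26), which forces $\varphi_3<0.6$.

Using eq. (24) again, we find $\tau_2<(1+q_*^2/3)/0.56<2.038$, so $q<1.765$ for all $\theta\ge0.6$. Furthermore,

$$-\frac{d\ln\tau}{d\theta}=\frac{2q^2}{1+q^2}\cot\theta\ge0.555\cot\theta.$$

For $\theta\ge\pi/3$ this gives $\tau<2.038\,(2\sin0.8/\sqrt3)^{0.555}<1.84$, that is, $q<1.6$. Therefore

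$$\varphi_3>0.633\,(\pi/6)+0.606\,(\pi/3-0.6)>0.602,$$

again a contradiction. This completes the proof of (I).

To prove (II), we drop the assumption that the central trajectories overshoot and derive it. Choose $0<\epsilon\le0.02$ such that $\varphi_1=e^\epsilon\eta_*<\eta$, and let $k$ be the supremum of $\lambda/\varphi$ on $0<\varphi\le2/3$. We show that no wall exists if

$$\frac{\pi k}{2\sqrt2}+\frac{13}8\ln\frac{V(0)}{V(\varphi_1)}<\epsilon.\tag{28}$$

Follow a central trajectory as long as $\beta\le e^\epsilon\beta_0$, where $\beta_0$ is its initial value. Since $F/X$ decreases, $\varphi=\int F|d\theta|\le e^\epsilon D(\beta_0)\le\varphi_1$. We also have $q\sin\theta=\sqrt3\,w/\beta$ and $-2\le d\ln w/d\ln X\le0$. At any earlier point $X$ and $\beta$ were at least $e^{-\epsilon}$ times their present values, so $q\sin\theta$ was at most $e^{3\epsilon}$ times its present value. With $F\le\sqrt2\,q$ and $\sin\theta\ln\cot(\theta/2)<0.663$, this gives

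$$\varphi\le\sqrt2\,e^{3\epsilon}\,q\sin\theta\,\ln\cot(\theta/2)\le q.$$

We integrate eq. (13), using its last form for $\varphi\le2/3$ and its middle form beyond. The result is that $\ln(\beta/\beta_0)$ is bounded by the left side of eq. (28). So $\beta$ never reaches $e^\epsilon\beta_0$, $q$ stays away from zero, and every central trajectory overshoots.

By the sliding argument, all trajectories starting at $\varphi=0$ then overshoot. Any wall, symmetric or not, crosses $\varphi=0$, and by reflections we may take $\varphi'>0$ and $a'\le0$ there. If $U>0$ at this point, the solution overshoots. If $U\le0$, it cannot have a regular horizon either. Hence there is no wall.

For the potential (7), the left side of eq. (28) vanishes as $\delta\to0$. For $\eta=0.9$, $\delta=0.009$ and $\epsilon=0.02$ we have $\varphi_1<0.857$, $k<0.0034$ and $\ln[V(0)/V(\varphi_1)]<0.0085$. The left side is then below $0.018$, and (II) follows.

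We turn to the density fluctuations of this example, in the slow-roll approximation. The Gaussian term in eq. (7) is negligible during inflation. Its role is to keep the vacuum mass (5) as small as in Ref. [3]. With $\lambda\simeq2\delta^2\varphi(1+x)/[\eta^2(1-x)^3]$, the $e$-fold number and the spectral index are

$$N\simeq\frac{\eta^2}{4\delta^2}\int_{x_N}^1\frac{(1-x)^3}{x(1+x)}\,dx,\qquad n_s\simeq1-\frac{4\delta^2}{\eta^2}\,\frac{1+8x_N+3x_N^2}{(1-x_N)^4}.\tag{29}$$

As $\delta\to0$ this tends to $n_s=1-3/(2N)$, the known result for an inverse-square plateau [17]. For $N=50$–$55$ we find $x_N\simeq0.48$–$0.47$. Normalizing the scalar amplitude $V/(12\pi^2\lambda^2)$ to $2.1\times10^{-9}$, we obtain

$$n_s\simeq0.969\text{–}0.972,\qquad r=8\lambda^2\simeq1\times10^{-5},\qquad v\simeq8\times10^{-4}.\tag{30}$$

These values are consistent with $n_s=0.9709\pm0.0038$ from Planck and ACT [18], with $n_s=0.9728\pm0.0027$ when SPT and DESI are included [19], and with $r<0.036$ [20].

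Reheating proceeds through the $R$- and $Z_2$-invariant couplings of the inflaton to the Higgs and gauge multiplets. These give $T_R\simeq0.2\,c\,\langle\phi\rangle m_\phi^{3/2}$, with $c$ of order one [21]. Since $m_\phi\simeq2\times10^{-6}$,

$$T_R\sim10^9\ {\rm GeV}.\tag{31}$$

This lies in the range obtained in Ref. [3], so the smaller $\eta$ does not increase thermal gravitino production. Non-thermal production depends on the supersymmetry-breaking sector [6], which we have not specified.

To summarize, a single-barrier potential can be free of stationary walls only if $\eta>\eta_*\simeq0.839$, and every such value is realized with the original $R$-invariant superpotential. The bound is approached when the barrier becomes rectangular, and in our model the same limit gives a tilt in the observed range. This requires the small parameter $\delta$ in the Kähler potential, whose origin we have not explained. Statement (II) concerns walls along $Z=\chi=0$, the restriction also made in Refs. [3,5]. It excludes stationary walls, whereas the value $0.95$ of Ref. [5] was obtained by evolving particular initial data, and we have not analyzed the time evolution. The predicted tensor ratio is so small that a detection of primordial $B$ modes in forthcoming observations would exclude the example given here.
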